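\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title[Sums of 16-Cell Numbers]{Sums of 16-Cell Numbers and Other Even Quartics: Kim's Conjecture for Large Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim conjectured that every positive integer is a sum of at most eleven 16-cell numbers, the four-dimensional analogues of the octahedral numbers. We prove this for all integers beyond an effectively computable bound. The same holds for every primitive even quartic polynomial outside one class, in which at least fifteen summands are needed. For an infinite family of quartics, including $x^4+6x^2$, we show that the Waring number $G(f)$ is exactly eleven.
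\end{abstract}

\maketitle

\section{Introduction}

In 2003, Kim \cite{Kim} attached a sequence of figurate numbers to each regular polytope and proposed, on numerical evidence, higher-dimensional versions of Pollock's conjectures on polyhedral numbers. In this paper we prove his conjecture for the four-dimensional cross-polytope, or 16-cell, for all but finitely many integers. We state the results first and discuss earlier work afterwards. For $n\in\mathbb N$, the $n$-th 16-cell number is
\begin{equation}\label{eq:C}
C_n=\frac{n^2(n^2+2)}{3},
\end{equation}
so the sequence begins $1,8,33,96,225,456$.

\begin{thm}\label{thm:eleven}
There is an effectively computable $m_0$ such that every integer $m\geqslant m_0$ is a sum of eleven 16-cell numbers.
\end{thm}

\begin{thm}\label{thm:ten}
All but $O(N^{3/16+\varepsilon})$ positive integers up to $N$ are sums of ten 16-cell numbers. No integer $m\equiv31\bmod 32$ is a sum of fewer than ten.
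\end{thm}

The conjecture in question is the following.

\begin{conj}[Kim]\label{conj}
Every positive integer is a sum of at most eleven 16-cell numbers.
\end{conj}

Eleven cannot be lowered here, because $352=3\cdot96+8\cdot8$ has no shorter representation (see Section \ref{sec:eleven}). Theorem \ref{thm:eleven} reduces the conjecture to a finite computation, as Brady \cite{Brady} did for Pollock's conjecture on octahedral numbers. We do not treat the integers below $m_0$. Nor do we decide whether the exceptional set in Theorem \ref{thm:ten} is finite.

Theorem \ref{thm:eleven} is a case of a general result. Let $f$ be an even integer-valued quartic polynomial with positive leading coefficient and $f(0)=0$, whose values have no common divisor. Then
\begin{equation}\label{eq:f}
f(x)=A\,\frac{x^4-x^2}{12}+Bx^2,\qquad A,B\in\Z,\quad A\geqslant1,\quad (A,B)=1,
\end{equation}
where $B=f(1)$ and $A=f(2)-4f(1)$. The 16-cell numbers correspond to $A=4$, $B=1$. Let $G(f)$ be the least $s$ such that every large integer is a sum of $s$ values of $f$ at non-negative integers.

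\begin{thm}\label{thm:general}
Let $f$ be as in \eqref{eq:f}.
\begin{enumerate}
\item[(a)] If $16\nmid f(2)$, then $G(f)\leqslant11$. If $16\mid f(2)$, then $G(f)\geqslant15$.
\item[(b)] If $f(2)\equiv8\bmod16$, then $G(f)\in\{10,11\}$.
\item[(c)] If $f(2)\equiv8\bmod16$ and $f(3)\equiv f(1)\bmod64$, then $G(f)=11$.
\end{enumerate}
\end{thm}

For example, $G(x^4+6x^2)=G(x^4-2x^2)=11$. The upper bound comes from counting representations of a special shape. Put
\begin{align*}
T(x,y)&=f(x)+f(y)+f(x+y),\\
\Phi_s&=T(x_1,y_1)+T(x_2,y_2)+f(u_1)+\dots+f(u_s).
\end{align*}

\begin{thm}\label{thm:asymp}
Let $R(m)$ be the number of solutions of $\Phi_5=m$ in positive integers. Then
\[
R(m)=\frac{\pi^3}{270}\,\Gamma\Big(\frac54\Big)^4\Big(\frac{12}{A}\Big)^{9/4}\mathfrak S_5(m)\,m^{5/4}+O\big(m^{5/4-1/128+\varepsilon}\big),
\]
with $\mathfrak S_5(m)$ defined in \eqref{eq:series} below. If $16\nmid f(2)$, then $\mathfrak S_5(m)\gg1$ uniformly in $m$.
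\end{thm}

We now compare these results with earlier ones. Waring's problem with polynomial summands was developed by Hua \cite{Hua}. For quartics, Davenport's method of diminishing ranges \cite{Dav} leads to $G(f)\leqslant16$, and to fourteen summands subject to local conditions; see Yu \cite{Yu} and Ford \cite{Ford}. In connection with Kim's conjectures, Dong, Nguyen and Zaharescu \cite{DNZ} proved asymptotic formulas for sums of at least seventeen regular 4-polytope numbers. More is known for pure fourth powers. In suitable residue classes modulo $16$, Vaughan \cite{V89} showed that twelve suffice, and Kawada and Wooley \cite{KW} reduced this to eleven for the classes $1,\dots,10$. Wang and Zhao \cite{WZ} recently added the class $11$.

The estimates for smooth Weyl sums used in those papers depend on the homogeneity of $x^4$, and are not available for \eqref{eq:f}. However, Kawada and Wooley also observed that the identity $x^4+y^4+(x+y)^4=2(x^2+xy+y^2)^2$ lets three fourth powers act as one square in mean value estimates. The same substitution applies to every even quartic, and our treatment of the minor arcs is theirs. The cost is that the eleven variables must satisfy two linear relations, which may destroy local solubility. For $x^4$ it does so in the classes $10$ and $11$ modulo $16$. Our main task is to show that nothing is lost at any prime when $16\nmid f(2)$. There is no room to spare in Theorem \ref{thm:general}(c), where congruences modulo $64$ already require all eleven variables. For Theorem \ref{thm:ten} we also use Wooley's approach to slim exceptional sets \cite{W} and a pruning argument in the manner of Br\"udern \cite{Bru}.

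\subsection*{Structure of the Paper}
Section \ref{sec:setup} introduces the exponential sums, and Section \ref{sec:minor} treats the minor arcs. The major arcs occupy Sections \ref{sec:major}, \ref{sec:series} and \ref{sec:integral}. We prove Theorems \ref{thm:eleven}, \ref{thm:general} and \ref{thm:asymp} in Section \ref{sec:eleven}, and Theorem \ref{thm:ten} in Section \ref{sec:ten}.

\subsection*{General Notation}
\begin{itemize}
\item We write $f(x)=ax^4+bx^2$, where $a=A/12$ and $b=B-a$.
\item Statements involving $\varepsilon$ hold for every $\varepsilon>0$. Implied constants may depend on $f$ and $\varepsilon$, and all of them are effective.
\item As usual, $e(\theta)=e^{2\pi i\theta}$.
\item We write $\nu_p$ for the $p$-adic valuation and $\mu$ for the Haar probability measure on $\Z_p^k$. By continuity, $f$ maps $\Z_p$ into $\Z_p$.
\end{itemize}

\section{Setup for the Circle Method}\label{sec:setup}

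Let $Q=x^2+xy+y^2$. The squares of $x$, $y$, $x+y$ have sum $2Q$, and their fourth powers have sum $2Q^2$. Hence
\begin{equation}\label{eq:identity}
T(x,y)=F(Q),\qquad\text{where}\quad F(k)=\frac{Ak^2+(12B-A)k}{6}.
\end{equation}
Let $P$ be large, and let $I$ be one of the intervals $(0,P]$ and $(P/4,P]$. Define
\[
g(\alpha)=\sum_{1\leqslant x,y\leqslant P}e(\alpha T(x,y)),\qquad h(\alpha)=\sum_{u\in I}e(\alpha f(u)).
\]
A positive integer $k$ has $O(k^\varepsilon)$ representations by $Q$, so
\begin{equation}\label{eq:g}
g(\alpha)=\sum_{k\leqslant3P^2}c_k\,e(\alpha F(k)),\qquad 0\leqslant c_k\ll P^\varepsilon.
\end{equation}
Here $F(k)$ is an integer whenever $c_k\neq0$.

For $1\leqslant Y\leqslant2P^{1/2}$, let $\mathfrak M(Y)\subset\R/\Z$ be the union of the disjoint arcs
\[
\alpha=\frac rq+\theta,\qquad 1\leqslant r\leqslant q\leqslant Y,\quad (r,q)=1,\quad |\theta|\leqslant\frac{Y}{qP^4}.
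\]
Its measure is $O(Y^2P^{-4})$. We denote its complement by $\mathfrak m(Y)$.

For Theorem \ref{thm:asymp} we take $P=(2m/a)^{1/4}$ and $I=(0,P]$. The polynomial $f$ is bounded below, so for large $m$ every solution of $\Phi_5=m$ has all its variables at most $P$. Therefore
\begin{equation}\label{eq:R}
R(m)=\int_0^1g(\alpha)^2h(\alpha)^5e(-\alpha m)\dd\alpha.
\end{equation}

\section{Minor Arcs}\label{sec:minor}

\begin{lem}\label{lem:weyl}
For $\alpha\in\mathfrak m(Y)$, we have $h(\alpha)\ll P^{1+\varepsilon}Y^{-1/8}$.
\end{lem}

\begin{proof}
By Dirichlet's theorem there are coprime $r,q$ with $1\leqslant q\leqslant12P^4/Y$ and $|qa\alpha-r|\leqslant Y/(12P^4)$. Then $|Aq\alpha-12r|\leqslant YP^{-4}$. Since $\alpha\notin\mathfrak M(Y)$, we must have $Aq>Y$. Weyl's inequality \cite[Lemma 2.4]{V} now gives
\[
h(\alpha)\ll P^{1+\varepsilon}(q^{-1}+P^{-1}+qP^{-4})^{1/8}\ll P^{1+\varepsilon}Y^{-1/8}.\qedhere
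\]
\end{proof}

The next lemma is the mean value argument of \cite{KW}.

\begin{lem}\label{lem:KW}
Let $H$ be a trigonometric polynomial with non-negative coefficients and frequencies of size $O(P^4)$. Then
\[
\int_0^1|gH|^2\dd\alpha\ll P^\varepsilon\Big(H(0)^2+P^2\int_0^1|H|^2\dd\alpha\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:g}, the $n$-th Fourier coefficient of $|g|^2$ is $\sum c_kc_{k'}$, taken over the solutions of
\[
(k-k')\big(A(k+k')+12B-A\big)=6n.
\]
For $0<|n|\ll P^4$, each factorization of $6n$ determines at most one pair $k,k'$, so the coefficient is $O(P^\varepsilon)$. For $n=0$, each $k$ allows at most two values of $k'$, so it is $O(P^{2+\varepsilon})$. The Fourier coefficients of $|H|^2$ are non-negative and have sum $H(0)^2$, and the constant one is $\int_0^1|H|^2\dd\alpha$. Orthogonality gives the result.
\end{proof}

\begin{lem}\label{lem:mean}
Let $\mathcal Z$ be a set of $Z$ integers of size $O(P^4)$, and put $K(\alpha)=\sum_{n\in\mathcal Z}e(-\alpha n)$. Then
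\[
\int_0^1|g|^2|h|^4\dd\alpha\ll P^{4+\varepsilon},\qquad
\int_0^1|ghK|^2\dd\alpha\ll P^\varepsilon(P^3Z+P^2Z^2).
\]
\end{lem}

\begin{proof}
Consider $f(u)-f(u')=n$ with $u,u'\in I$. For $n=0$ there are $O(P)$ solutions. For $n\neq0$ both $u-u'$ and $u+u'$ divide $12n$, so there are $O(P^\varepsilon)$ solutions. It follows that
\[
\int_0^1|h|^4\dd\alpha\ll P^{2+\varepsilon},\qquad\int_0^1|hK|^2\dd\alpha\ll PZ+P^\varepsilon Z^2.
\]
Now apply Lemma \ref{lem:KW} with $H=h^2$ and with $H=hK$.
\end{proof}

Lemmas \ref{lem:weyl} and \ref{lem:mean} together yield
\begin{equation}\label{eq:minor}
\int_{\mathfrak m(P^{1/4})}|g|^2|h|^5\dd\alpha\ll P^{5-1/32+\varepsilon}.
\end{equation}

\section{Major Arcs : Initial Steps}\label{sec:major}

Since $12f\in\Z[x]$, the values of $f$ modulo $q$ have period $12q$. For $(r,q)=1$, set
\begin{align*}
S(q,r)&=\frac1{12q}\sum_{x=1}^{12q}e\Big(\frac{rf(x)}q\Big),&
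W(q,r)&=\frac1{(12q)^2}\sum_{x,y=1}^{12q}e\Big(\frac{rT(x,y)}q\Big),\\
v(\theta)&=\int_Ie(\theta ax^4)\dd x,&
w(\theta)&=\int_0^P\!\!\int_0^Pe(2\theta aQ^2)\dd x\dd y.
\end{align*}
We have $|w(\theta)|\leqslant P^2$, and integration by parts gives
\begin{equation}\label{eq:v}
v(\theta)\ll
\begin{cases}
P(1+P^4|\theta|)^{-1/4}&\text{if }I=(0,P],\\
P(1+P^4|\theta|)^{-1}&\text{if }I=(P/4,P].
\end{cases}
\end{equation}

\begin{lem}\label{lem:approx}
For $\alpha=r/q+\theta\in\mathfrak M(Y)$, we have
\[
h(\alpha)=S(q,r)v(\theta)+O(Y),\qquad g(\alpha)=W(q,r)w(\theta)+O(PY).
\]
\end{lem}

\begin{proof}
Divide $(0,P]^2$ into squares of side $12q$. The incomplete squares contribute $O(qP)$ to both the sum and the integral. On a complete square, the factor $e(rT/q)$ has mean $W(q,r)$ over the lattice points, and $e(\theta T)$ varies by $O(q|\theta|P^3)$. Finally, $e(\theta T)=e(2\theta aQ^2)+O(|\theta|P^2)$. The total error is $O(qP+q|\theta|P^5)=O(PY)$. The same argument with intervals in place of squares applies to $h$.
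\end{proof}

\begin{lem}\label{lem:complete}
We have $S(q,r)\ll q^{-1/4+\varepsilon}$ and $W(q,r)\ll q^{-1/2+\varepsilon}$.
\end{lem}

\begin{proof}
Put $M=12q$. Hua's estimate \cite[Theorem 7.1]{V} bounds a complete quartic sum modulo $M$ by $O(M^{3/4+\varepsilon})$ when $M$ and the non-constant coefficients have no common factor. The common factor of $M$, $rA$ and $r(12B-A)$ divides $144$. Removing it gives the first bound.

For the second, let $U(t)=\sum_{x,y\bmod M}e(tQ/M)$. Detecting the congruence $Q\equiv k\bmod M$ by additive characters and using \eqref{eq:identity}, we obtain
\[
W(q,r)=\frac1{M^3}\sum_{t=1}^MU(t)\sum_{k=1}^Me\Big(\frac{2rAk^2+(2r(12B-A)-t)k}{M}\Big).
\]
Squaring and differencing shows that the inner sum has modulus at most $M^{1/2}(4rA,M)^{1/2}\ll M^{1/2}$. In the same way,
\[
|U(t)|^2\leqslant M^2\,\#\{x,y\bmod M:\ t(2x+y)\equiv t(x+2y)\equiv0\}\leqslant3M^2(t,M)^2.
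\]
Since $\sum_{t\leqslant M}(t,M)\ll M^{1+\varepsilon}$, the bound for $W$ follows.
\end{proof}

Define
\begin{equation}\label{eq:series}
\mathcal A_s(q)=\sum_{\substack{r=1\\(r,q)=1}}^qW(q,r)^2S(q,r)^se\Big(-\frac{rm}q\Big),\qquad
\mathfrak S_s(m)=\sum_{q=1}^\infty\mathcal A_s(q),
\end{equation}
and
\[
J_s(m)=\int_\R w(\theta)^2v(\theta)^se(-\theta m)\dd\theta.
\]
By Lemma \ref{lem:complete}, uniformly in $m$,
\begin{equation}\label{eq:A5}
\mathcal A_5(q)\ll q^{-5/4+\varepsilon}.
\end{equation}

\begin{lem}\label{lem:major}
We have
\[
\int_{\mathfrak M(P^{1/4})}g^2h^5e(-\alpha m)\dd\alpha=\mathfrak S_5(m)J_5(m)+O(P^{5-1/16+\varepsilon}).
\]
\end{lem}

\begin{proof}
Write $Y=P^{1/4}$. Inserting the approximations of Lemma \ref{lem:approx} changes the integrand by $O(P^8Y)$, and hence the integral by $O(P^4Y^3)$. By \eqref{eq:v} and \eqref{eq:A5}, extending each integral over $\theta$ to $\R$ costs
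\[
\ll P^5\sum_{q\leqslant Y}q^{-5/4+\varepsilon}(q/Y)^{1/4}\ll P^5Y^{-1/4+\varepsilon}.
\]
As $J_5(m)\ll P^5$, completing the sum over $q$ costs no more than this.
\end{proof}

\section{Major Arcs : The Singular Series}\label{sec:series}

\subsection{Reduction to Congruences}
By orthogonality, $\sum_{d\mid q}\mathcal A_s(d)$ is $q$ times the density of the solutions of $\Phi_s\equiv m\bmod q$. This density is multiplicative in $q$ by the Chinese Remainder Theorem, so $\mathcal A_s$ is multiplicative. Whenever $\mathcal A_s(q)\ll q^{-6/5}$, we therefore have $\mathfrak S_s(m)=\prod_p\sigma_p(m)$, where
\begin{equation}\label{eq:sigma}
\sigma_p(m)=\lim_{l\to\infty}p^l\mu\{\mathbf z\in\Z_p^{s+4}:\ \Phi_s(\mathbf z)\equiv m\bmod p^l\}=1+O(p^{-6/5}).
\end{equation}
It thus suffices to bound $\sigma_p(m)$ from below, uniformly in $m$, for each fixed $p$.

Call a residue class $\mathcal C=c+p^k\Z_p$ \emph{full} if there is $\kappa>0$ such that
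\[
\mu\{x\in\Z_p:\ f(x)\equiv n\bmod p^l\}\geqslant\kappa p^{-l}\qquad\text{for all }n\in\mathcal C,\ l\geqslant1.
\]
Write $\Psi_s=\Phi_s-f(u_1)$, which is a function of the other $s+3$ variables.

\begin{lem}\label{lem:lift}
Suppose that $\mathcal C$ is full, and that $m-\Psi_s(\mathbf z_0)\in\mathcal C$ for some $\mathbf z_0\in\Z_p^{s+3}$. Then $\sigma_p(m)\geqslant\kappa(12p^k)^{-s-3}$.
\end{lem}

\begin{proof}
Every $\mathbf z\in\mathbf z_0+12p^k\Z_p^{s+3}$ satisfies $m-\Psi_s(\mathbf z)\in\mathcal C$. For each such $\mathbf z$, the values of $u_1$ counted in \eqref{eq:sigma} have measure at least $\kappa p^{-l}$.
\end{proof}

We find full classes through the following form of Hensel's lemma.

\begin{lem}\label{lem:hensel}
Let $H(y)=\sum c_iy^i\in\Z_p[y]$, with $c_1\neq0$ and $\nu_p(c_i)>\nu_p(c_1)$ for $i\geqslant2$. Then $H$ maps $\Z_p$ bijectively onto $c_0+c_1\Z_p$ and multiplies measures by a constant.
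\end{lem}

\begin{proof}
For $y\neq y'$, the quotient $(H(y)-H(y'))/(y-y')$ has valuation $\nu_p(c_1)$. So $(H-c_0)/c_1$ is injective, and hence bijective, modulo every power of $p$.
\end{proof}

Consequently, if $f$ takes this form on a ball after a change of variable that multiplies measures by a constant, then $c_0+c_1\Z_p$ is full.

\subsection{The Local Factors}
In this subsection $s=5$. We shall often use the values
\begin{equation}\label{eq:values}
T(x,0)=2f(x),\qquad T(1,1)=2B+f(2).
\end{equation}
In particular, $\Psi_5$ takes each of the values $0,B,\dots,8B$. For each prime we use only finitely many full classes, so the bounds obtained from Lemma \ref{lem:lift} are uniform in $m$.

\begin{lem}\label{lem:p}
For $p\geqslant5$, we have $\sigma_p(m)\gg_p1$.
\end{lem}

\begin{proof}
The coefficients $a,b\in\Z_p$ are not both divisible by $p$. Thus $f'$ has at most three zeros modulo $p$, and we may choose $x_0$ with $p\nmid f'(x_0)$. Lemma \ref{lem:hensel}, applied to $f(x_0+py)$, shows that $f(x_0)+p\Z_p$ is full.

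Let $V$ be the set of values of $f$ modulo $p$. There are $(p+1)/2$ squares, and $at^2+bt$ takes each value at most twice. Hence $|V|\geqslant(p+1)/4$, and in particular $|V|\geqslant2$. By \eqref{eq:values} and the Cauchy--Davenport theorem, $\Psi_5$ takes at least $\min\{p,6|V|-5\}=p$ values modulo $p$. Lemma \ref{lem:lift} now applies to every $m$.
\end{proof}

\begin{lem}\label{lem:3}
We have $\sigma_3(m)\gg1$.
\end{lem}

\begin{proof}
For $x=1+3y$, write $x^2=1+3t$. Then $t=2y+3y^2$ runs uniformly over $\Z_3$ by Lemma \ref{lem:hensel}, and
\[
f(x)=B+ct+\frac{3A}4t^2,\qquad c=\frac A4+3B.
\]

\noindent\textbf{Case 1 : $\nu_3(c)=0$.} All of $\Z_3$ is full.

\noindent\textbf{Case 2 : $\nu_3(c)=1$.} Here $3\mid A$ and $3\nmid B$. The class $B+3\Z_3$ is full, and $\Psi_5$ takes every value modulo $3$.

\noindent\textbf{Case 3 : $\nu_3(c)\geqslant2$.} Now $3\nmid B$ and $\nu_3(A)=1$. So $f(x)=B+9H(t)$, where $H\in\Z_3[t]$ is quadratic with unit leading coefficient. Choose $t_0$ with $3\nmid H'(t_0)$. Substituting $t=t_0+3t'$ shows that $B+9H(t_0)+27\Z_3$ is full.

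The polynomial $H$ takes two values modulo $3$, so $f(u_2)+f(u_3)$ attains each of the three classes modulo $27$ inside $2B+9\Z_3$. It remains to see that the other terms of $\Psi_5$ can give any class modulo $9$. We have $f(2)=f(-2)\equiv B\bmod9$. Thus each $T$ can contribute $0$, $2B$ or $3B$ modulo $9$, and each of $f(u_4)$ and $f(u_5)$ can contribute $0$ or $B$. These choices give $jB$ for every $0\leqslant j\leqslant8$.
\end{proof}

We turn to $p=2$. For $x=1+4y$, write $x^2=1+8t$. Then $t=y+2y^2$ runs uniformly over $\Z_2$, and
\begin{equation}\label{eq:odd}
f(x)=B+\Big(\frac{2A}3+8B\Big)t+\frac{16A}3t^2.
\end{equation}
As $f$ is even, this describes its values at all odd $x$. Since $f(2)=A+4B$ and $(A,B)=1$, we have $8\mid f(2)$ if and only if $\nu_2(A)=2$. In that case $a$ and $B$ are $2$-adic units.

Suppose further that $f(2)\equiv8\bmod16$. Then $f(2)=16a+4b=8\lambda$ and $b=2\beta$, where $\lambda$ and $\beta$ are units. With $x$ and $t$ as above,
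\begin{align}
f(x)&=B+16(a+\beta)t+64at^2,\label{eq:f1}\\
f(2x)&=8\lambda+64(\beta+4a)t+2^{10}at^2,\label{eq:f2}\\
f(4x)&=f(4)+256(\beta+16a)t+2^{14}at^2,\label{eq:f4}
\end{align}
and $f(4)=32(\beta+8a)\equiv32\lambda\bmod64$.

\begin{lem}\label{lem:2}
If $16\nmid f(2)$, then $\sigma_2(m)\gg1$.
\end{lem}

\begin{proof}
\noindent\textbf{Case 1 : $8\nmid f(2)$.} If $A$ is odd, then $B+2\Z_2$ is full by \eqref{eq:odd}, and one of $f(1)$, $f(2)$ is odd. If $A$ is even, then $B$ is odd and $\nu_2(A)\neq2$. The linear coefficient in \eqref{eq:odd} then has valuation $2$ or $3$, while the quadratic coefficient has valuation at least $5$. So $B+8\Z_2$ is full, and $\Psi_5$ takes every value modulo $8$. In both situations Lemma \ref{lem:lift} applies.

\medskip
From now on $f(2)\equiv8\bmod16$. Write
\[
m\equiv jB+8\lambda(1+k)\bmod64,\qquad 0\leqslant j,k\leqslant7,
\]
and let $k=k_0+2k_1+4k_2$ be the binary expansion of $k$.

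\noindent\textbf{Case 2 : $(j,k)\neq(7,7)$.} The class $8\lambda+64\Z_2$ is full by \eqref{eq:f2}, so it suffices to solve $\Psi_5\equiv jB+8\lambda k\bmod64$.
\begin{itemize}
\item If $j\leqslant3$, write $j=j_0+2j_1$ in binary and take
\[
T(2k_1,0)+T(j_1,0)+f(j_0)+f(2k_0)+f(4k_2)+f(0).
\]
\item If $4\leqslant j\leqslant6$, choose $u_4,u_5\in\{0,1\}$ with sum $j-4$ and take
\[
T(1,k_1)+T(1,k_1)+f(2k_0)+f(4k_2)+f(u_4)+f(u_5).
\]
\item If $j=7$ and $k\leqslant6$, write $k=i_1+i_2+i_3^2$ with $i_1,i_2\in\{0,1\}$ and $i_3\in\{0,1,2\}$, and take
\[
T(1,i_1)+T(1,i_2)+f(2i_3)+f(1)+f(1)+f(1).
\]
\end{itemize}

\noindent\textbf{Case 3 : $(j,k)=(7,7)$.} Here $m\equiv7B\bmod64$. Take both terms $T$ equal to $T(1,0)=2B$. The sum $f(u_1)+\dots+f(u_5)$ must then reach a given element of $3B+64\Z_2$. Note that $a+\beta$ is even.

If $\nu_2(a+\beta)=1$, then $B+32\Z_2$ is full by \eqref{eq:f1}. Take $u_2=u_3=1$ and $u_4=u_5=0$.

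If $\nu_2(a+\beta)=2$, then putting $t=2t'$ in \eqref{eq:f1} shows that $B+128\Z_2$ is full. Take $u_2=u_3=1$, and either $u_4=u_5=0$ or $u_4=u_5=4$. One of these choices works, because $2f(4)\equiv64\bmod128$.

If $\nu_2(a+\beta)\geqslant3$, put $c=(a+\beta)/(8a)\in\Z_2$. Then \eqref{eq:f1} becomes
\[
f(x)=B-64ac^2+64a(t+c)^2.
\]
Choose $u_2,u_3,u_4$ odd, each with $t+c\in\{0,1\}$. The sum of their three values attains all four classes modulo $256$ inside $3B+64\Z_2$. Take $u_5=4$, and use the class $f(4)+256\Z_2$, which is full by \eqref{eq:f4}. Since $64\mid2f(4)$, one of the four choices satisfies the hypothesis of Lemma \ref{lem:lift}.
\end{proof}

Combining \eqref{eq:sigma} with Lemmas \ref{lem:p}, \ref{lem:3} and \ref{lem:2}, we conclude that
\begin{equation}\label{eq:positive}
\mathfrak S_5(m)\gg1\qquad\text{whenever }16\nmid f(2).
\end{equation}

\section{Major Arcs : The Singular Integral}\label{sec:integral}

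\begin{lem}\label{lem:J}
For $P=(2m/a)^{1/4}$ and $I=(0,P]$, we have
\[
J_5(m)=\frac{\pi^3}{270}\,\Gamma\Big(\frac54\Big)^4a^{-9/4}m^{5/4}.
\]
\end{lem}

\begin{proof}
Let $\Phi^*$ be the part of $\Phi_5$ of degree four. Then $w^2v^5$ is the Fourier transform of the image under $\Phi^*$ of Lebesgue measure on $[0,P]^9$. It is integrable, so $J_5$ is the continuous density of that image. For $0<t<2m$, the region $\{\mathbf z\in[0,\infty)^9:\Phi^*(\mathbf z)\leqslant t\}$ lies inside $[0,P]^9$, and its volume is proportional to $t^{9/4}$. Hence
\[
J_5(m)=\frac{m^{5/4}}{\Gamma(9/4)}\int_{[0,\infty)^9}\exp(-\Phi^*(\mathbf z))\dd\mathbf z.
\]
The last integral is a product. Each $u_i$ contributes $\Gamma(5/4)a^{-1/4}$. The region $x,y\geqslant0$, $Q\leqslant t$ has area $\pi t/(3\sqrt3)$, so each pair $(x_i,y_i)$ contributes
\[
\frac{\pi}{3\sqrt3}\int_0^\infty\exp(-2at^2)\dd t=\Big(\frac{\pi^3}{216a}\Big)^{1/2}.
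\]
The formula follows from $\Gamma(9/4)=\frac54\Gamma(5/4)$.
\end{proof}

\section{Sums of Eleven Values}\label{sec:eleven}

\subsection{Proof of Theorems \ref{thm:asymp} and \ref{thm:eleven}}
Insert \eqref{eq:minor} and Lemmas \ref{lem:major} and \ref{lem:J} into \eqref{eq:R}. Together with \eqref{eq:positive}, this proves Theorem \ref{thm:asymp}. If $16\nmid f(2)$, then $R(m)>0$ beyond an effective bound, and each solution expresses $m$ as a sum of eleven values of $f$ at positive integers. Since $C_2=8$, Theorem \ref{thm:eleven} follows. \qed

\subsection{Proof of Theorem \ref{thm:general}}
The upper bound has just been proved, so only the lower bounds remain.

Suppose that $16\mid f(2)$. Then $a$ and $B$ are $2$-adic units and $b\in4\Z_2$. Thus $f(x)\equiv0\bmod16$ for even $x$, and $f(x)\equiv B\bmod16$ for odd $x$. An integer $m\equiv15B\bmod16$ therefore needs at least fifteen summands.

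Suppose next that $f(2)\equiv8\bmod16$. By \eqref{eq:f1}, \eqref{eq:f2} and the formula $f(4y)=256ay^4+32\beta y^2$, we have
\begin{equation}\label{eq:residues}
\begin{aligned}
f(x)&\equiv B\bmod32&&\text{for odd }x,\\
f(x)&\equiv0,\ 8\lambda\text{ or }32\lambda\bmod64&&\text{for even }x.
\end{aligned}
\end{equation}
Let $m\equiv7B+24\lambda\bmod32$. Reduction modulo $8$ shows that a representation with fewer than fifteen summands has exactly seven odd arguments. Reduction modulo $32$ then shows that it has at least three even arguments. This proves (b).

Finally, \eqref{eq:f1} gives $f(3)-f(1)=16(a+\beta)+64a$. Under the hypotheses of (c), we thus have $4\mid a+\beta$, and $f(x)\equiv B\bmod64$ for every odd $x$. Let $m\equiv7B+56\lambda\bmod64$. A representation with at most ten summands would have seven odd and at most three even arguments. By \eqref{eq:residues}, the number $7$ would be congruent modulo $8$ to a sum of three elements of $\{0,1,4\}$. This is impossible, and (c) follows. \qed

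\medskip
For the 16-cell numbers $B=\lambda=1$, so the proof of (b) gives the second assertion of Theorem \ref{thm:ten}. We can also justify the claim about $352$. A representation with at most ten terms would have no odd terms or eight. With eight, the sum would be $8$, $16$ or $24$ modulo $32$, whereas $32\mid352$. With none, we would have $352=96i+8j$ with $i\leqslant3$, and then $i+j=44-11i\geqslant11$.

\section{Sums of Ten 16-Cell Numbers}\label{sec:ten}

In this section $f(x)=(x^4+2x^2)/3$, $P=(12N)^{1/4}$, $I=(P/4,P]$ and $N<m\leqslant2N$, with $N$ large.

We use a theorem of Loxton and Smith \cite{LS}. If $H\in\Z[x]$ is fixed, of degree at least two, and $H'$ has no repeated root, then
\[
\sum_{x\bmod q}e(rH(x)/q)\ll q^{1/2+\varepsilon}\qquad\text{for }(r,q)=1.
\]
Applying this to $H=x^4+2x^2$ and the reduced form of $r/(3q)$, we obtain
\begin{equation}\label{eq:A4}
S(q,r)\ll q^{-1/2+\varepsilon},\qquad\mathcal A_4(q)\ll q^{-2+\varepsilon}.
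\end{equation}

\begin{lem}\label{lem:S4}
We have $\mathfrak S_4(m)\gg1$.
\end{lem}

\begin{proof}
We apply \eqref{eq:sigma} and Lemma \ref{lem:lift} with $s=4$. For $p\geqslant5$, the proof of Lemma \ref{lem:p} now requires $5|V|-4\geqslant p$. This follows from $|V|\geqslant(p+1)/4$ for $p\geqslant11$, from $|V|\geqslant2$ for $p=5$, and from $V=\{0,1,5\}$ for $p=7$. For $p=3$ we are in Case 1 of Lemma \ref{lem:3}.

For $p=2$ we have $a+\beta=2/3$, so the classes $1+32\Z_2$ and $8+64\Z_2$ are full. Below, each $j_i$ and $k_i$ lies in $\{0,1\}$. If $8\mid m$, write $m\equiv8+8k_0+16k_1+32k_2\bmod64$ and take
\[
\Psi_4=T(2k_1,0)+T(0,0)+f(2k_0)+f(4k_2)+f(0).
\]
Otherwise write $m\equiv1+j+8k_0+16k_1\bmod32$ with $0\leqslant j\leqslant6$. If $j=j_0+2j_1\leqslant3$, take
\[
\Psi_4=T(2k_1,0)+T(j_1,0)+f(2k_0)+f(j_0)+f(0).
\]
If $j=4+j_0+j_1$, take
\[
\Psi_4=T(1,k_1)+T(1,k_1)+f(2k_0)+f(j_0)+f(j_1).\qedhere
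\]
\end{proof}

\begin{lem}\label{lem:wide}
Uniformly for $N<m\leqslant2N$, we have
\[
\int_{\mathfrak M(P^{1/2})}g^2h^4e(-\alpha m)\dd\alpha\gg P^4.
\]
\end{lem}

\begin{proof}
We first repeat the proof of Lemma \ref{lem:major} with $Y=P^{1/4}$, using \eqref{eq:A4} and the second bound in \eqref{eq:v}. The approximations cost $O(P^3Y^3)$, and the two completions cost $O(P^4Y^{-1+\varepsilon})$. So $\mathfrak M(P^{1/4})$ contributes
\[
\mathfrak S_4(m)J_4(m)+O(P^{15/4+\varepsilon}).
\]
By scaling, $J_4(m)=P^4\rho(m/P^4)$, where $\rho$ is the continuous density of the values of the quartic part of $\Phi_4$ on $[0,1]^4\times[1/4,1]^4$. It is the convolution of two densities that are positive on $(0,6)$ and four that are positive on $(1/768,1/3)$. Hence $\rho>0$ on $[1/12,1/6]$, and $J_4(m)\gg P^4$.

It remains to bound the contribution of $\mathfrak M(2Y)\setminus\mathfrak M(Y)$ for $P^{1/4}\leqslant Y\leqslant P^{1/2}$. On this set $q(1+P^4|\theta|)>Y$, so Lemma \ref{lem:approx}, \eqref{eq:v} and \eqref{eq:A4} give
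\[
h(\alpha)\ll P^{1+\varepsilon}Y^{-1/2}+Y\ll P^{1+\varepsilon}Y^{-1/2}.
\]
To estimate the integral of $|g|^2$, we sum over all $r$ modulo $q$ and use \eqref{eq:g}. This gives
\[
\int_{\mathfrak M(2Y)}|g|^2\dd\alpha\ll\frac{Y}{P^4}\sum_{q\leqslant2Y}\ \sum_{q\mid F(k)-F(k')}c_kc_{k'}
\ll YP^{\varepsilon-4}(YP^2+P^4)\ll YP^\varepsilon.
\]
Here we separated the terms with $F(k)=F(k')$ and applied the divisor bound to the rest. The set in question therefore contributes $O(P^{4+\varepsilon}/Y)$. Summing over dyadic $Y$ and using Lemma \ref{lem:S4} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
Let $\mathcal Z$ be the set of $m\in(N,2N]$ that are not sums of ten 16-cell numbers, and define $Z$ and $K$ as in Lemma \ref{lem:mean}. Then $\int_0^1g^2h^4K\dd\alpha=0$. By Lemma \ref{lem:wide} and the Cauchy--Schwarz inequality,
\[
ZP^4\ll\int_{\mathfrak m(P^{1/2})}|g^2h^4K|\dd\alpha
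\leqslant\sup_{\mathfrak m(P^{1/2})}|h|\ \Big(\int_0^1|g|^2|h|^4\dd\alpha\Big)^{1/2}\Big(\int_0^1|ghK|^2\dd\alpha\Big)^{1/2}.
\]
Lemmas \ref{lem:weyl} and \ref{lem:mean} now give
\begin{equation}\label{eq:slim}
ZP^4\ll\Big(\sup_{\mathfrak m(P^{1/2})}|h|\Big)P^{2+\varepsilon}\big(P^{3/2}Z^{1/2}+PZ\big).
\end{equation}
To obtain the stated exponent, we enlarge the arcs once more before applying this argument. The definition of $\mathfrak M(Y)$, Lemma \ref{lem:weyl} and the bound $\int_{\mathfrak M(2Y)}|g|^2\dd\alpha\ll YP^\varepsilon$ all remain valid, with the same proofs, for $Y\leqslant P$.

Consider $\alpha=r/q+\theta\in\mathfrak M(2Y)\setminus\mathfrak M(Y)$ with $P^{1/2}\leqslant Y\leqslant P$, and put $M=12q$ and $D=1+P^4|\theta|$. Then $qD\asymp Y$. Expanding $e(rf(u)/q)$ in additive characters modulo $M$, we have
\[
h(\alpha)=\sum_{-M/2<t\leqslant M/2}\gamma_t\sum_{u\in I}e\Big(\theta f(u)+\frac{tu}M\Big),\qquad
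\gamma_t=\frac1M\sum_{x\bmod M}e\Big(\frac{12rf(x)-tx}M\Big).
\]
We claim that $\gamma_t\ll q^{-1/3+\varepsilon}$. By the Chinese Remainder Theorem, $\gamma_t$ is a product of integrals
\[
\int_{\Z_p}e\big(r'f(x)/p^k+\xi x\big)\dd\mu(x),\qquad p\mid M,\quad p^k\,\|\,q,\quad p\nmid r',
\]
where $\xi\in\mathbb Q_p$ and $e$ denotes the standard character of $\mathbb Q_p$. It suffices to bound each by an absolute constant times $p^{-k/3}$. This is trivial for $k=0$, and for $k=1$ it follows from Weil's bound. For $k\geqslant2$ and $p\geqslant5$, the integral vanishes unless $p^k\xi\in\Z_p$, and then only the at most three classes $x_0+p\Z_p$ on which $r'f'+p^k\xi\equiv0\bmod p$ contribute. The polynomials $f''=4(3x^2+1)/3$ and $f'''=8x$ have no common zero modulo $p$. So after the substitution $x=x_0+py$, the non-constant coefficients of $r'f(x)+p^k\xi x$ have least valuation $j\in\{2,3\}$, and their quotients by $p^j$ form a polynomial of degree at most $j$ modulo $p$. This is the reduction step in Hua's proof \cite[Chapter 7]{V} for critical points of multiplicity at most two. Its outcome is the bound $O(p^{-k/3})$, with an absolute constant. In the precise form given by Cochrane and Zheng \cite{CZ}, if an integral quartic has derivative $p^\tau H$ with $H\not\equiv0\bmod p$, and the zeros of $H$ modulo $p$ have multiplicity at most $\ell$, then its normalized complete sum modulo $p^k$ is $O(p^{-(k-\tau)/(\ell+1)})$.

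For $p=2,3$, we first split $\Z_p$ into classes modulo a fixed large power of $p$. As $f''$ and $f'''$ have no common zero in $\Z_p$, on each class the derivative divided by its content has degree at most two modulo $p$, and $\tau$ is bounded. The same estimate applies, and the claim follows.

The derivative of $\theta f(u)$ on $I$ is $O(D/P)$, and its second derivative has order $|\theta|P^2$. We may restrict to $Y\leqslant cP$, for a small constant $c>0$, so that the first derivative is at most $1/4$ in modulus. The Kusmin--Landau inequality bounds the inner sum by $O(M/|t|)$ once $|t|\geqslant C'qD/P$, where $C'$ is an absolute constant. For small $c$ this covers every $t\neq0$. The term $t=0$ is $O(Pq^{-1/2+\varepsilon}D^{-1})$, by \eqref{eq:A4} and the same inequality. Therefore
\[
h(\alpha)\ll P^{1+\varepsilon}Y^{-1/2}+q^{2/3+\varepsilon}\ll P^{1+\varepsilon}Y^{-1/3}.
\]
Hence $\mathfrak M(2Y)\setminus\mathfrak M(Y)$ contributes $O(P^{4+\varepsilon}Y^{-1/3})$ to $\int|g|^2|h|^4\dd\alpha$, and Lemma \ref{lem:wide} holds with $\mathfrak M(cP)$ in place of $\mathfrak M(P^{1/2})$.

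We may thus take the supremum in \eqref{eq:slim} over $\mathfrak m(cP)$, where $h(\alpha)\ll P^{7/8+\varepsilon}$. This gives
\[
Z\ll P^{3/8+\varepsilon}Z^{1/2}+P^{-1/8+\varepsilon}Z,
\]
so that $Z\ll P^{3/4+\varepsilon}\ll N^{3/16+\varepsilon}$. Summing over dyadic intervals proves the first assertion. The second was proved in Section \ref{sec:eleven}.
\end{proof}

\end{document}
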